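\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\def\CP{\mathbb{CP}}
\def\cL{{\mathcal L}}

\begin{document}
\title{Extremal K\"ahler metrics in every K\"ahler class\\ on toric surfaces with at most seven fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Calabi \cite{Ca} proposed to represent a K\"ahler class by a critical point of the functional $\int_M s^2d\mu$, where $s$ is the scalar curvature. Such metrics are called extremal, and they are characterized by the condition that $\nabla^{1,0}s$ is holomorphic. Calabi constructed one in every K\"ahler class of every Hirzebruch surface, and it is natural to ask which other surfaces have this property.

The next case is $\CP^2\sharp 2\overline{\CP^2}$. Chen--LeBrun--Weber \cite{CLW} obtained extremal metrics in a range of its bilaterally symmetric classes, and He \cite{He1} in all of those classes. Both papers deform the class and exclude bubbling. The symmetry assumption was later removed by Luo and Chen (we rely on the account of their work in \cite{DM}).\\

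\noindent{\bf Theorem A} \cite{CLW,He1,LC} {\it Every K\"ahler class on the blowup of $\CP^2$ at two points contains an extremal metric.}\\

This surface is toric, with five fixed points. The statement fails for general toric surfaces \cite{Do}. Wang--Zhou \cite{WZ1} found a counterexample with nine fixed points, and they expected that there is none with seven. An example with eight was proposed in \cite{WZ2}, but Delcroix--Mohammadi \cite{DM} recently showed that the argument for it does not work, and their numerical search found no other. We confirm the expectation of Wang and Zhou.

\begin{theo}\label{main}
Let $M$ be a smooth compact toric surface with at most seven fixed points, that is, with $b_2(M)\le5$. Then every K\"ahler class on $M$ contains an extremal K\"ahler metric.
\end{theo}

This covers all toric del Pezzo surfaces, in particular $\CP^2\sharp3\overline{\CP^2}$, as well as infinitely many surfaces for each of $b_2=3,4,5$. The bound seven cannot be replaced by nine. We do not settle the case of eight fixed points; see Remark \ref{eight}.

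We also deform the class, but we study the possible degeneration on the moment polygon. A K\"ahler class corresponds to a Delzant polygon $P$ with $n=b_2+2$ edges. For an edge $E$, let $l_E\geq0$ be the affine function on $P$ which vanishes on $E$ and has primitive differential $\nu_E$. If $E',E''$ are the neighbours of $E$, the self-intersection $E^2$ is given by $\nu_{E'}+\nu_{E''}=-E^2\nu_E$, and $\sum E^2=12-3n$. Let $\sigma$ be lattice length on $\partial P$, and let $A$ be the unique affine function such that
\[
\cL(f)=\int_{\partial P}f\,d\sigma-\int_PAf
\]
vanishes on affine functions. A {\it crease} is a segment $P\cap\{\ell=0\}$, where $\ell$ is affine and changes sign on $P$. Write $\ell_+=\max(\ell,0)$. We use the following known criterion.\\

\noindent{\bf Theorem B} {\it If the class contains an extremal metric, then $\cL\ge0$ on continuous convex functions. Conversely, if $\cL\geq0$ on these functions and $\cL(\ell_+)>0$ for every crease, then the class contains an extremal metric.}\\

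For the first assertion see \cite{Do,ZZ}. The hypotheses of the second imply uniform stability, by Donaldson \cite{Do} and Wang--Zhou \cite{WZ1}; see also \cite{CLS}. Uniform stability gives an extremal metric by Chen--Cheng \cite{CC} and He \cite{He2}; see \cite{Ap} for the toric formulation. Our contribution is the following.

\begin{prop}\label{key}
Suppose that $n\le7$ and that $\cL\ge0$ on continuous convex functions. Then $\cL(\ell_+)>0$ for every crease.
\end{prop}

Assume from now on that $\cL\geq0$ on convex functions and that $\cL(\ell_+)=0$ for a crease $I$ with endpoints $p_0,p_1$. The idea of cutting $P$ along $I$ and varying the crease is due to Donaldson \cite{Do}; see also \cite{Sz,Se}. The crease divides $P$ into two {\it pieces}. Since $t\mapsto\cL((\ell+tg)_+)$ is minimal at $t=0$, each piece $R$ satisfies
\begin{equation}\label{bal}
\int_{R\cap\partial P}g\,d\sigma=\int_RAg\qquad\text{for all affine }g.
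\end{equation}
Let $E_i$ be the edge of $P$ which leaves $p_i$ into $\{\ell>0\}$, and put $l_i=l_{E_i}$, $\nu_i=\nu_{E_i}$. (If $p_i$ is a vertex, $E_i$ meets the other piece in a point. All the arguments below allow this.) Parametrize $I$ by $x=l_0/l_0(p_1)\in[0,1]$, and write $A|_I=A_c(x)$, with mean value $\bar A$. We call $E_0$ {\it heavy} if $A(p_0)\ge A(p_1)$, and likewise for $E_1$. For affine $\psi(x)$ set
\[
Q(\psi)=\frac{\psi(0)^2}{l_0(p_1)}+\frac{\psi(1)^2}{l_1(p_0)}-\int_0^1A_c\psi^2dx .
\]

\begin{lemma}\label{Q}
We have $\bar A>0$, and $Q$ is positive semidefinite.
\end{lemma}
\begin{proof}
If $w\ge0$ is concave on $[0,x_1]$ with $x_1\ge1$, then
\begin{equation}\label{conc}
\int_0^{x_1}x(1-2x)w\,dx\le0 .
\end{equation}
Indeed $w-2w(\frac12)(1-x)$ is $\le0$ on $[0,\frac12]$ and $\ge0$ on $[\frac12,1]$, while $\int_0^1x(1-2x)(1-x)dx=0$.

We may assume that $E_0$ is heavy, so $A_c=\bar A+\delta(1-2x)$ with $\delta\geq0$. As $A-A_c(x)$ is a multiple of $\ell$, we have $A\le A_c(x)$ on one piece $R$. If $\bar A\le0$, then \eqref{conc}, applied to the length of the slices of $R$, gives $\int_RAx\le0$. This contradicts \eqref{bal} with $g=x$.

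Scale $\ell$ so that the area form is $|d\ell\wedge dx|$. Then $|d\ell/d\sigma|$ equals $l_0(p_1)$ on $E_0$ and $l_1(p_0)$ on $E_1$. If $\psi>0$ on $I$, then \eqref{bal} gives
\[
0\le\cL((\ell-t\psi)_+)=\tfrac12t^2Q(\psi)+o(t^2)\qquad(t\downarrow0).
\]
In the basis $1-x,\,x$ the off-diagonal entry of $Q$ is $-\bar A/6<0$. Hence $Q\ge0$ for all $\psi$.
\end{proof}

Add to $A$ the constant $\theta\ge0$ which makes $Q$ degenerate and semidefinite, and put $\hat A=A+\theta$, $B=A_c+\theta$. By \eqref{bal},
\begin{equation}\label{sub}
\hat\cL_R(g):=\int_{R\cap\partial P}g\,d\sigma-\int_R\hat Ag\le0\qquad\text{if $g$ is affine and $g\geq0$ on }R.
\end{equation}
We shall contradict \eqref{sub} in almost every case. The off-diagonal entry of the degenerate form is still negative, so its kernel is spanned by
\[
g_r=\frac{2(1-x+rx)}{1+r}
\]
for some $r>0$. Exchanging $E_0$ and $E_1$ replaces $r$ by $1/r$. Dilating $P$ by $\lambda$ divides $A$ by $\lambda$, so we may normalize $l_0(p_1)=1$. Put $\omega=1/l_1(p_0)$. Then
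\begin{equation}\label{null}
\int_0^1Bg_r(1-x)\,dx=g_r(0),\qquad\int_0^1Bg_rx\,dx=\omega g_r(1).
\end{equation}
These equations determine $B$ from $r$ and $\omega$. Define $\Psi_\omega$ by $-\Psi_\omega''=Bg_r$ and $\Psi_\omega(0)=\Psi_\omega(1)=0$, and set
\[
G(x)=\int_0^xg_r,\qquad \varphi(r)=\frac{3(1+r)}{3+r}>1 .
\]
The elementary estimates for these functions are proved in the Appendix.

Put $d=|\det(\nu_0,\nu_1)|$, or $d=1$ if $E_0$ and $E_1$ are parallel, and multiply both area and $\sigma$ by $d$. Given a piece $R$, let $y$ be the affine function, zero on $I$ and nonnegative on $R$, for which the area form is $dx\,dy$. The part of $R$ over $[0,1]$ is $\{0\le y\le u(x)\}$ with $u$ concave. On edges parallel to $E_0$ we have $d\sigma=dy$. Let $D_1,D_2,\dots$ be the edges following $E_0$ along the graph of $u$, and let $m_i=|\det(\nu_0,\nu_{D_i})|$ be their {\it multiplicities}. Thus
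\[
m_0=0,\qquad m_1=1,\qquad m_{i-1}+m_{i+1}=c_im_i,\qquad c_i=-D_i^2 .
\]
On $D_i$ we have $d\sigma=\rho\,dx$ with $\rho=d/m_i$. At the vertex $D_i\cap D_{i+1}$, say over $x=\xi_i$, the slope of $u$ drops by $j_i=d/(m_im_{i+1})$. Integration by parts and \eqref{null} give
\begin{equation}\label{parts}
\int_0^1Bg_ru\,dx=g_r(0)u(0)+\omega g_r(1)u(1)+\sum j_i\Psi_\omega(\xi_i).
\end{equation}
If the last multiplicity is $d$, then
\begin{equation}\label{cost}
\int_0^1\rho g_r\,dx-\sum j_i\Psi_1(\xi_i)=1-K,\qquad K:=\sum j_i\big[\Psi_1(\xi_i)+(m_i-m_{i+1})G(\xi_i)\big].
\end{equation}
We call $K$ the {\it cost} of the chain of edges. It is estimated in Lemma \ref{K}.

\begin{lemma}\label{par}
If $n\le8$, the edges $E_0$ and $E_1$ are not parallel.
\end{lemma}
\begin{proof}
Otherwise $\omega=1$, and both pieces lie over $[0,1]$. Take the piece $R$ on which $\hat A\le B(x)$. The graph of $u$ has at most five edges, and the last multiplicity is $1$. By \eqref{parts}, \eqref{cost} and Lemma \ref{K}(a), $\hat\cL_R(g_r)\ge1-K>0$. This contradicts \eqref{sub}.
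\end{proof}

We can now use the coordinates $X=l_1$, $Y=l_0$. The polygon lies in the positive quadrant, the area form is $dX\,dY$, and $p_0=(a,0)$, $p_1=(0,b)$. Our normalization is $b=1$, so that $x=Y$ and $\omega=1/a$. Write
\[
A=\alpha-\beta_0X-\beta_1Y .
\]
The piece on the same side of $I$ as the origin is called {\it inner}, and the other one {\it outer}. Apart from $E_0$ and $E_1$, there are $k$ inner edges $D_1,\dots,D_k$ and $k'\geq1$ outer edges, with $k+k'=n-2$. If $k=0$, then \eqref{bal} for the inner triangle and $g=2X/a+2Y/b-1$ reads $0=ab\bar A/6$, contrary to Lemma \ref{Q}. Hence $k\ge1$. Let $K_0$ be the cost of the chain $D_1,\dots,D_k,E_1$, and let $K_1$ be the cost obtained by exchanging the roles of $E_0$ and $E_1$.

\begin{lemma}\label{inner}
Let $\tau=\frac14$ if $E_0$ is heavy and $\tau=\frac25$ otherwise, and put $\Lambda=1-K_0-\tau(1-a/b)_+$. If $\Lambda>0$, then
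\[
\beta_0a^2\ge4\varphi(r)\Lambda .
\]
The same holds with $E_0$ and $E_1$ exchanged. In particular, if $E_i$ is heavy and $K_i\le\frac34$, then $\beta_0>0$ and $\beta_1>0$.
\end{lemma}
\begin{proof}
The statement is invariant under dilation, so let $b=1$. On the inner piece $\hat A=B(x)+\beta_0y$ and $u=a(1-x)-\sum j_i(\xi_i-x)_+$. Since $u(0)\ge0$, we have $\sum j_i\xi_i\le a$. If $E_0$ is heavy and $a<1$, then $r\le1$ by \eqref{Bform}. So Lemma \ref{Psi} gives $\Psi_\omega\le\Psi_1+(\omega-1)_+\tau x$ in all cases. Now \eqref{sub}, \eqref{parts} and \eqref{cost} yield
\[
\frac{\beta_0}2\int_0^1g_ru^2dx\ge\int_0^1\rho g_r\,dx-\sum j_i\Psi_\omega(\xi_i)\ge\Lambda .
\]
Also $\int g_ru^2\le a^2\int g_r(1-x)^2=a^2/(2\varphi)$, which proves the estimate. Finally, $E_0$ is heavy exactly when $\beta_1b\ge\beta_0a$.
\end{proof}

An edge of nonnegative self-intersection imposes the opposite sign.

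\begin{lemma}\label{sign}
Let $S$ be an edge with $S^2\ge0$, and let $e$ be a vector pointing away from $S$ along a neighbouring edge $N$. Then $dA(e)\le0$, and $\nu_E(e)\le0$ for all edges $E\ne S$.
\end{lemma}
\begin{proof}
Use the lattice coordinates $s=l_N$, $t=l_S$ and the original measures. The other neighbour of $S$ has normal $-\nu_N-S^2\nu_S$. Hence $P$ is a region $\{0\le t\le w(s)\}$ over $S$ with $w$ concave, and the second claim follows. On $S$ we have $d\sigma=ds$, and on the graph of $w$ we have $d\sigma=\rho\,ds$ with $\rho\le1$. The function $f=2t-w(s)$ is convex and has mean zero on each vertical slice. Therefore
\[
0\le\cL(f)=\int(\rho-1)w\,ds-\frac{\partial_tA}6\int w^3ds ,
\]
and $\partial_tA\le0$.
\end{proof}

\begin{lemma}\label{pos}
If $n\le7$, every outer edge has negative self-intersection.
\end{lemma}
\begin{proof}
Suppose that $S$ is an outer edge with $S^2=c\ge0$. By Lemma \ref{sign}, $\beta_0$ and $\beta_1$ are not both positive, and $\beta_i\le0$ if $S$ is adjacent to $E_i$. By Lemmas \ref{inner} and \ref{K}, this excludes $k\le2$, and also $k=3$ with $d=1$. Since $k+k'\le5$, two cases remain.

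\medskip\noindent{\it Case 1: $k'=1$.} Here $\nu_0+\nu_1=-c\nu_S$, $d=c\geq1$, and $\beta_0,\beta_1\le0$. Let $c=1$, and label the edges so that $a\ge b$. As $k\le4$, Lemma \ref{K}(a) gives $K_0<1$. Then $\beta_0>0$ by Lemma \ref{inner}, a contradiction.

Let $c\ge2$. This time dilate so that $S$ lies on $X+Y=1$. Then $a,b\le1$, $ab<1$, and $d\sigma=c\,|dX|$ on $S$. Put
\[
g=(3-2a-2b+3ab)-(4-4a-2b+4ab)X-(4-2a-4b+4ab)Y .
\]
The outer piece $R$ is the difference of two triangles, and direct integration gives
\begin{align*}
\int_{R\cap\partial P}g\,d\sigma&=-(1-a)(1-b)\big[2a(1-a)+2b(1-b)+c-2\big]\le0,\\
6\int_Rg\,(X-\tfrac a2)&=a^2b(1-a)(1-b)^2\ge0,\\
6\int_Rg\,(Y-\tfrac b2)&=ab^2(1-a)^2(1-b)\ge0,\\
6\int_Rg&=(1-ab)^2-(6-4a-4b)ab(1-a)(1-b)>0 .
\end{align*}
The last inequality holds because $(6-4a-4b)ab\le\frac12$ and $(1-a)(1-b)\le(1-ab)^2$. Since $A=\bar A-\beta_0(X-\frac a2)-\beta_1(Y-\frac b2)$, equation \eqref{bal} forces $\bar A\le0$. This contradicts Lemma \ref{Q}.

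\medskip\noindent{\it Case 2: $k=3$, $k'=2$, $d\ge2$.} We may assume that the edges $E_0,S,F,E_1$ are consecutive. Then
\begin{equation}\label{normals}
\nu_0=-\nu_F-c\,\nu_S,\qquad\nu_1=-\nu_S-F^2\nu_F ,
\end{equation}
and $c\ge1$ because $d\ne1$. Lemma \ref{sign}, with $N=E_0$ and with $N=F$, gives
\[
\beta_0\le0,\qquad\beta_0+c\beta_1\le0 .
\]
If $c_1\ge2$, then $K_0\le\frac35$ by Lemma \ref{K}(c), so $\beta_0>0$ by Lemma \ref{inner}. If $c_1=c_3=1$, then $K_0,K_1\le\frac23$, and again $\beta_0>0$. Hence $c_1=1$ and $c_3\ge2$. Also $c_2\ge2$, since $m_3=c_2-1>0$. Reading the chain from $E_1$, we get $K_1\le c_3/(c_2c_3-1)\le\frac35$, and so $\beta_1>0$. In particular $E_0$ is heavy. Let $b=1$.

Suppose that $a\le2$. The multiplicities $1,1,c_2-1,d$ are nondecreasing, so $\rho\ge1$, with $\rho=d>1$ on $D_1$. On the inner piece $A\le A_c(x)=A(p_0)(1-2x)+2\bar Ax$, where $A(p_0)>0$. Moreover $Q(1)\geq0$ gives $\bar A\le1+1/a$. By \eqref{bal} and \eqref{conc},
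\[
\frac12<\int_0^1\rho x\,dx\le2\bar A\int_0^1x^2u\,dx\le\frac{\bar Aa}6\le\frac{1+a}6\le\frac12 ,
\]
which is absurd.

Suppose that $a>2$, and put $\Lambda_1=1-K_1-\frac25(1-1/a)>0$. Lemma \ref{inner} gives $\beta_1\ge4\varphi(1/r)\Lambda_1$. On the other hand $a\beta_0=\beta_1-C$, where $C=B(0)-B(1)\le12(1+2r)/(1+4r+r^2)$ by \eqref{Bform}. So $\beta_0+c\beta_1\le0$ implies
\begin{equation}\label{comb}
(1+ca)\Lambda_1\le\frac{(1+2r)(1+3r)}{(1+r)(1+4r+r^2)}<\frac{11}{10}.
\end{equation}
(The last inequality is $1+5r-5r^2+11r^3>0$.) If $c_2\ge3$, then $K_1\le\frac25$, and the left side of \eqref{comb} is at least $(1+a)(\frac15+\frac2{5a})>1.16$. Hence $c_2=2$. Then $d=c_3-1$ and $\nu_0+\nu_1=d\,\nu_{D_3}$, so $d$ divides $c+1$ by \eqref{normals}. If $d\ge3$, then $c\ge2$ and $K_1\le\frac47$, and the left side is at least $(1+2a)(\frac1{35}+\frac2{5a})>1.13$. Hence $d=2$ and $(c_1,c_2,c_3)=(1,2,3)$. But then $K_0<1$ by Lemma \ref{K}(c), and $\beta_0>0$ by Lemma \ref{inner}. This is a contradiction.
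\end{proof}

\begin{lemma}\label{neg}
If $n\le7$, some outer edge has nonnegative self-intersection.
\end{lemma}
\begin{proof}
Suppose that all outer edges have negative self-intersection.

\medskip\noindent{\it Step 1: one of $E_0,E_1$ is parallel to an outer edge.} Along the outer edges, the normal turns from $\nu_0$ to $\nu_1$ through an angle greater than $\pi$. This is impossible along a chain of self-intersections $\le-2$, because the multiplicities would then be increasing. So if we successively contract outer $(-1)$-curves, an outer curve of square zero must appear. Its two neighbours give parallel edges of $P$, joined by a chain of at least two outer edges.

Suppose that neither of these parallel edges is $E_0$ or $E_1$. The other chain joining them contains $E_0,D_1,E_1$. Thus $n=7$, and the two chains have self-intersections $(-1,-1)$ and either $(-1,-2,-1)$ or $(-2,-1,-2)$. As $\sum E^2=-9$, one of the two parallel edges has square $-1$. Up to relabelling we get consecutive edges $E_0,F_1,F_2,F_3$ with $F_1^2=F_2^2=-1$, and then $\nu_{F_3}=-\nu_0$. This proves the claim.

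We may therefore assume that $E_0$ is parallel to an outer edge $E_0'$. Two chains join $E_0$ to $E_0'$. The {\it top} chain begins with $D_1,\dots,D_k,E_1$. The {\it bottom} chain consists of outer edges, and it has at least two of them, since a single one would have square zero. Together the chains have at most five edges. So the multiplicities of each are $(1,1)$, $(1,1,1)$ or $(1,2,1)$, and the possibilities are
\begin{itemize}
\item $k=1$, $d=1$, with top $(1,1)$ or $(1,1,1)$, and at most three edges at the bottom;
\item $k=1$, $d=2$, with top $(1,2,1)$ and bottom $(1,1)$;
\item $k=2$, $d=1$, with top $(1,1,1)$ or $(1,2,1)$, and bottom $(1,1)$.
\end{itemize}
In each case the density $\rho=d\sigma/dx$ is at least $k/2$ on the bottom chain, and at least $1$ on $E_1$ and on the top edges after it. Moreover $K_0,K_1\le k/4$ by Lemma \ref{K}(b). Hence $\beta_0,\beta_1>0$.

\medskip\noindent{\it Step 2: the part $x\ge1$.} We claim that
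\begin{align}
B(1)_+^2&\le(k+2)\beta_0,\label{t1}\\
\textstyle\int_0^1B_+^2dx&<k\beta_0&&\text{if $a\le b$ and $E_1$ is heavy},\label{t2}\\
\textstyle\int_0^1xB_+^2dx&<k\beta_0/2&&\text{if $a\le b$ and $E_0$ is heavy}.\label{t3}
\end{align}
These statements are invariant under dilation. If $E_0$ is heavy, take $b=1$ and $\mu=\beta_0a$. Lemma \ref{inner} says that $\mu\ge\varphi(r)((3-k)\omega+\min(1,\omega))$. Since $\beta_0=\mu\omega$, Lemma \ref{ineq} gives \eqref{t1} and \eqref{t3}. If $E_1$ is heavy, apply the same two lemmas with the edges exchanged, taking $a=1$ and $\mu=\beta_1b$. Now $\beta_0=\mu+C$ in the notation of Lemma \ref{ineq}, and we get \eqref{t1} and \eqref{t2}.

Return to $b=1$, and let $R$ be the outer piece. Where $x\ge1$ we have $\hat A\le B(1)-\beta_0X$ and $X\geq0$. So by \eqref{t1} the integral of $\hat A$ over a slice of $R$ at $x>1$ is at most $(k+2)/2$. The densities $\rho$ at the two ends of the slice add up to at least $(k+2)/2$. Let $w(x)$ be the length of the slice at $x$. For $x\le1$ we have $\hat A=B(x)-\beta_0y$ on $R$. It follows that, for affine $g=g(x)$ which is nonnegative on $R$,
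\[
\hat\cL_R(g)\ge J(g):=g(0)w(0)+\int_0^1g\Big(\rho-Bw+\frac{\beta_0}2w^2\Big)dx ,
\]
where $\rho$ now refers to the bottom chain. It remains to find such a $g$ with $J(g)>0$.

\medskip\noindent{\it Step 3: the part $x\le1$.} If $a\le1$, use $Bw-\beta_0w^2/2\le B_+^2/(2\beta_0)$ and $\rho\ge k/2$. Then \eqref{t2} gives $J(1)>0$, or \eqref{t3} gives $J(x)>0$.

Let $a>1$, so that $\omega<1$ and $\beta_0\ge(4-k)\varphi(r)\omega^2$. The bottom chain has at most $3-k$ interior vertices. We place those with $x>1$ at $\xi_i=1$, which does not affect the formulas below. Note that $w\ge w(1)x$ on $[0,1]$.

Suppose first that $r\ge1$ or $w(1)\le rw(0)$. Then $g_r\ge0$ on $R$. This is clear if $r\geq1$; otherwise concavity gives $w(x)\le w(0)(1-x+rx)$ for $x>1$. We have $\Psi_\omega\le\Psi_1$, so \eqref{parts}, \eqref{cost} and Lemma \ref{K}(a) give
\begin{align*}
J(g_r)&\ge\frac{1+k}4-\omega g_r(1)w(1)+\frac{\beta_0(1+3r)}{12(1+r)}w(1)^2\\
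&\ge\frac{1+k}4-\frac4{4-k}\cdot\frac{r^2(3+r)}{(1+r)^2(1+3r)} .
\end{align*}
The last fraction is less than $\frac38$, because $3+15r-3r^2+r^3>0$. So $J(g_r)>0$ for $k=1,2$.

Suppose next that $r<1$ and $w(1)>rw(0)$. The linear interpolant of $w$ on $[0,1]$ is $w(0)(1-x+rx)+(w(1)-rw(0))x$. By \eqref{null},
\[
\int_0^1 B(1-x+rx)\,dx=1+\omega r,\qquad\omega-\int_0^1 Bx\,dx=(1-r)\Big(\omega-\int_0^1 Bx^2dx\Big)\ge0 ,
\]
where the inequality holds because the degenerate form is semidefinite. Thus $\int Bw\le w(0)+\omega w(1)+\sum j_i\Phi(\xi_i)$, with $\Phi$ as in Lemma \ref{Phi}. Put $H=\int_0^1\rho\,dx-\sum j_i\Phi(\xi_i)$. Then
\[
J(1)\ge H-\omega w(1)+\frac{\beta_0}6w(1)^2\ge H-\frac3{2(4-k)\varphi(r)} .
\]
If all bottom multiplicities are $1$, then $H\ge(1+k)/4$ by Lemma \ref{Phi}, and $J(1)>0$ because $\varphi>1$. If they are $(1,2,1)$, then $k=d=1$, and Lemma \ref{Phi} gives
\[
H=1-\frac{\Phi(\xi_1)-\xi_1}2-\frac{\Phi(\xi_2)+\xi_2}2\ge\frac12-\frac r{12}>\frac12-\frac r{3(1+r)}=\frac1{2\varphi(r)} .
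\]
So $J(1)>0$ again. In every case \eqref{sub} is contradicted.
\end{proof}

Lemmas \ref{pos} and \ref{neg} contradict each other, and Proposition \ref{key} follows.

To prove Theorem \ref{main}, consider the set of K\"ahler classes on $M$ which contain an extremal metric. It is nonempty, by \cite{WZ1} (or by \cite{Ca} and \cite{APS}), and it is open, by LeBrun--Simanca \cite{LS}. Take a K\"ahler class in its closure. The polygon, $\sigma$ and $A$ depend continuously on the class. So by Theorem B, $\cL\ge0$ on piecewise linear convex functions, and hence on all continuous convex functions. By Proposition \ref{key} and Theorem B, this class contains an extremal metric. The K\"ahler cone is connected, so the theorem is proved.

\begin{rem}\label{eight}
The computations of \cite{DM} suggest that Theorem \ref{main} also holds for eight fixed points, which would be optimal. Lemma \ref{par} covers this case. So when the class of such a surface is deformed, stability cannot first be lost along a crease joining interior points of two parallel edges. (The creases tried in \cite{WZ2} join parallel edges.) Our estimates for nonparallel edges are not strong enough when $n=8$.
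\end{rem}

\section{Appendix}
Here we prove the elementary estimates used above. Let $r>0$ and $\omega\ge0$, and put $\Delta=1+4r+r^2\ge6r$. Solving \eqref{null}, we find that the endpoint values of $B$, its mean $\bar B$, and $C=B(0)-B(1)$ are
\begin{equation}\label{Bform}
\begin{aligned}
B(0)&=\frac{6(1+3r-\omega r(1+r))}\Delta,&\qquad B(1)&=\frac{6(\omega r(3+r)-1-r)}\Delta,\\
\bar B&=\frac{6r(1+\omega)}\Delta,&C&=\frac{12(1+2r-\omega r(2+r))}\Delta .
\end{aligned}
\end{equation}

\begin{lemma}\label{Psi}
On $[0,1]$ we have $0\le\Psi_1\le\min(G,1-G,\frac14)$. Moreover $\Psi_1=G$ only at $0$, $\Psi_1=1-G$ only at $1$, and $\Psi_1=\frac14$ at most at $\frac12$. Also $\Psi_\omega=\Psi_1+(\omega-1)\Theta$, where $0\le\Theta\le\frac25x$, and $\Theta\le\frac14x$ if $r\le1$.
\end{lemma}
\begin{proof}
Put $\varepsilon=(r-1)/(r+1)$ and $z=2x-1$, so that $g_r=1+\varepsilon z$. The function $\Psi_\omega$ is a quartic vanishing at $0$ and $1$, with $\Psi_\omega'(0)=g_r(0)$ and $\Psi_\omega'(1)=-\omega g_r(1)$. Using \eqref{Bform} to find the remaining coefficient, we get
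\begin{gather*}
\Psi_1=x(1-x)g_r-\kappa x^2(1-x)^2,\qquad\kappa=\frac{4\varepsilon^2}{3-\varepsilon^2},\\
\Theta=x^2(1-x)\Big(g_r(1)x+\frac{6r}\Delta(1-x)\Big).
\end{gather*}
Here $\frac43\varepsilon^2\le\kappa\le2|\varepsilon|$, and the upper bound gives $\Psi_1\ge0$. The other bounds on $\Psi_1$ follow from
\begin{gather*}
G-\Psi_1=x^2\big(1-2\varepsilon(1-x)+\kappa(1-x)^2\big),\\
1-G-\Psi_1=(1-x)^2(1+2\varepsilon x+\kappa x^2),\\
4\Psi_1\le(1-z^2)+\varepsilon z(1-z^2)-\tfrac13\varepsilon^2(1-z^2)^2\le1-\tfrac14z^2 .
\end{gather*}
Finally $g_r(1)\le2$ gives $\Theta\le x^2(1-x^2)\le\frac25x$. If $r\le1$, then $g_r(1)\le1$ and $\Theta\le x^2(1-x)\le\frac14x$.
\end{proof}

\begin{lemma}\label{K}
Let $K$ be the cost \eqref{cost} of a chain with multiplicities $1=m_1,\dots,m_{k+1}=d$ and vertices $0\le\xi_1\le\dots\le\xi_k\le1$.
\begin{enumerate}
\item[(a)] If $d=1$ and $k\le4$, then $K\le k/4$. If moreover the $\xi_i$ are distinct, then $K<1$.
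\item[(b)] If $k\le2$, then $K\le k/4$ for every $d$.
\item[(c)] Let $k=3$ and $d\ge2$. If $c_1\ge2$, then $K\le\frac35$. If $c_1,c_2\ge2$ and $c_3=1$, then $K\le c_1/(c_1c_2-1)$. If $c_1=c_3=1$, then $K\le\frac23$. If $(c_1,c_2,c_3)=(1,2,3)$ and $\xi_1\ne\xi_2$, then $K<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\psi_i=\Psi_1(\xi_i)\leq\frac14$ and $G_i=G(\xi_i)$, so that $\psi_i\le G_j$ for $i\le j$. Consecutive multiplicities are coprime. By Lemma \ref{Psi}, the $i$-th term of $K$ is at most
\[
0\ \text{ if }m_i<m_{i+1},\qquad\frac d4\ \text{ if }m_i=m_{i+1}=1,\qquad\frac d{m_{i+1}}-\frac d{m_i}\ \text{ if }m_i>m_{i+1}.
\]

(a) Cut the sequence into blocks at the entries equal to $1$. Each block arises from $(1,1)$ by repeatedly inserting the sum of two neighbours. Up to reversal, the blocks are
\[
(1,1),\ (1,2,1),\ (1,2,3,1),\ (1,2,3,4,1),\ (1,2,5,3,1),\ (1,3,2,3,1).
\]
In either direction they contribute at most $\frac14,\frac12,\frac23,\frac34,\frac45,\frac56$ respectively. Equality for $(1,1)$ requires its vertex to be at $\frac12$, and equality for $(1,2,1)$ requires its vertices to be at $0$ and $1$. This proves (a).

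(b) The case $k=1$ is clear. Let $k=2$. If $m_2=1$, then $K=d\psi_1+\psi_2-(d-1)G_2\le\psi_1+\psi_2$. If $m_2\ge2$, then either $d>m_2$ and $K\le0$, or $d=m_2-1$ and $K\le1/m_2$.

(c) Let $c_1,c_2\ge2$, so that $m_2=c_1<m_3=c_1c_2-1$. If $c_3\ge2$, then $K\le0$. If $c_3=1$, then $K\le1-d/m_3=c_1/(c_1c_2-1)$. This is at most $\frac35$, since $d\ge2$ excludes $c_1=c_2=2$.

Let $c_1=m\ge2$ and $c_2=1$. The multiplicities are $1,m,m-1,d$. If $c_3=2$, then $d=m-2$ and $K\le2/m\le\frac12$. If $c_3\ge3$, then $d\ge\max(2,2m-3)\ge m$, so $d-m+1\ge d/m$. Hence
\[
(m-1)K\le\frac dm(\psi_2+G_2)+\psi_3-(d-m+1)G_3\le\Big(\frac{2d}m-d+m-1\Big)\psi_2+\psi_3 ,
\]
and $K\le\psi_2+\psi_3\le\frac12$.

If $c_1=c_3=1$, the multiplicities are $1,1,d+1,d$, and
\[
K\le d\psi_1+\frac{d(\psi_2-dG_2)+1}{d+1}\le\frac{d(\psi_1+\psi_2)+1}{d+1}\le\frac23 .
\]
In the last case the multiplicities are $1,1,1,2$, and $K\le2\psi_1+2\psi_2<1$.
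\end{proof}

\begin{lemma}\label{ineq}
Suppose that $C\ge0$, $k\in\{1,2\}$ and $\mu\ge\varphi(r)\big((3-k)\omega+\min(1,\omega)\big)$. Then
\begin{enumerate}
\item[(a)] $B(0)^2\le(k+2)(\mu+C)$ and $B(1)_+^2\le(k+2)\mu\omega$;
\item[(b)] $\int_0^1B_+^2dx<k(\mu+C)$ if $\omega\le1$;
\item[(c)] $\int_0^1xB_+^2dx<k\mu\omega/2$ if $\omega\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $r$. The condition $C\ge0$ means $\omega\le\omega_r:=(1+2r)/(r(2+r))$, and $\omega_r\ge1$ exactly when $r\le1$. At $\omega=\omega_r$ we have $B\equiv6/(2+r)$ and $B^2\le4\omega_r$. At $\omega=0$ we have $B(1)<0<B(0)$ and $B(0)^2-3C=-72r^3/\Delta^2$. All the left sides are convex in $\omega$, so a bound which is affine in $\omega$ need only be checked at the ends of an interval. In particular
\begin{equation}\label{basic}
B(0)^2\le3C+4\omega,\qquad B(1)_+^2\le4\omega\qquad(0\le\omega\le\omega_r).
\end{equation}
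At $\omega=1$ we shall also use
\begin{equation}\label{mean}
\bar B^2\le2\bar B=24r/\Delta<3\varphi(r),
\end{equation}
where the last inequality is $3-9r+7r^2+3r^3>0$.

(a) We have $(k+2)\mu\ge4\omega$, so the first inequality follows from \eqref{basic}. So does the second if $\omega\ge1$. Let $\omega\le1$ and $B(1)>0$. By \eqref{Bform}, $r>\frac25$, so that $\varphi>\frac98$. Also $4B(1)\le B(0)+3B(1)\le12\omega$. Hence $B(1)^2\le9\omega^2\le8\varphi\omega^2\le(k+2)\mu\omega$.

(b) It suffices to prove $\int B_+^2<C+3\varphi\omega$ at $\omega=0$ and at $\omega=\min(1,\omega_r)$. At $\omega=0$ we have $\int B_+^2=B(0)^3/(3C)\le B(0)<C$. If $r\ge1$, then at $\omega_r$ we have $B^2\le4\omega_r<3\varphi\omega_r$. If $r\le1$, then at $\omega=1$ we have $\int B^2=\bar B^2+C^2/12<3\varphi+C$, by \eqref{mean} and $0\le C\le12$.

(c) Here $r\le1$, and it suffices to prove $\int xB_+^2<\frac32\varphi\omega$ at $\omega=1$ and at $\omega=\omega_r$. At $\omega_r$ this is
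\[
2-5r+3r^2+2r^3=(2r-1)^2\Big(\frac r2+\frac54\Big)+\frac34-\frac r2>0 .
\]
Let $\omega=1$. If $B(1)\ge0$, then $C\le2\bar B$ and $\int xB^2=\frac12\bar B^2-\frac16\bar BC+\frac1{24}C^2\le\frac12\bar B^2$, so \eqref{mean} applies. If $B(1)<0$, then $B(0)^2/C\le\min(C,3+4/C)\le4$ by \eqref{basic}. Hence $\int xB_+^2=B(0)^4/(12C^2)\le\frac43<\frac32\varphi$.
\end{proof}

\begin{lemma}\label{Phi}
Let $r\le1$ and $\omega\le1$, and define $\Phi$ by $-\Phi''=B$ and $\Phi(0)=\Phi(1)=0$. Then $\Phi\le\min(\frac14,\,1-x,\,x+\frac r6)$ on $[0,1]$.
\end{lemma}
\begin{proof}
With $s=1-2x$ we have $\Phi=x(1-x)(\bar B/2+Cs/12)$. By \eqref{Bform} this is nondecreasing in $\omega$, so we may take $\omega=1$. Then
\[
\Phi=x(1-x)\frac{6r+(1-r^2)s}\Delta,\qquad\Delta=6r+(1-r)^2 .
\]
For $s\le0$ we get $\Phi\le x(1-x)$, which implies all three bounds. Let $s\ge0$. The bound $\Phi\le\frac14$ amounts to
\[
(1-r^2)s(1-s^2)-6rs^2\le(1-r)^2 .
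\]
For $r\le\frac25$ this follows from $s(1-s^2)\le\frac25$. For $r\ge\frac25$ the left side is at most $(1-r^2)^2/(24r)\le(1-r)^2$. Since $x\le\frac12$, we also get $\Phi\le1-x$. Finally $\Phi\le(1+e)x(1-x)$ with $e=2r(1-r)/\Delta\le\min(2r,\frac13)$, and so $\Phi-x\le e^2/4\le r/6$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ap} V. Apostolov, {\it The K\"ahler geometry of toric manifolds}, arXiv:2208.12493.
\bibitem{APS} C. Arezzo, F. Pacard and M. Singer, {\it Extremal metrics on blowups}, Duke Math. J. 157 (2011).
\bibitem{Ca} E. Calabi, {\it Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982).
\bibitem{CLS} B. Chen, A.-M. Li and L. Sheng, {\it Uniform K-stability for extremal metrics on toric varieties}, arXiv:1109.5228; {\it Extremal metrics on toric surfaces}, arXiv:1008.2607.
\bibitem{CC} X. Chen and J. Cheng, {\it On the constant scalar curvature K\"ahler metrics, I and II}, J. Amer. Math. Soc. 34 (2021).
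\bibitem{CLW} X. Chen, C. LeBrun and B. Weber, {\it On conformally K\"ahler, Einstein manifolds}, J. Amer. Math. Soc. 21 (2008).
\bibitem{DM} T. Delcroix and B. Mohammadi, {\it The elusive relatively K-unstable Delzant octagon: a numerical search}, arXiv:2609.10019.
\bibitem{Do} S. K. Donaldson, {\it Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002), 289--349.
\bibitem{He1} W. He, {\it Remarks on the existence of bilaterally symmetric extremal K\"ahler metrics on $\CP^2\sharp2\overline{\CP^2}$}, arXiv preprint (2007).
\bibitem{He2} W. He, {\it On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{LS} C. LeBrun and S. Simanca, {\it On the K\"ahler classes of extremal metrics}, Geometry and Global Analysis (Sendai, 1993).
\bibitem{LC} Luo and Chen, article of 2020 on the relative K-stability of the blowup of $\CP^2$ at two points, as cited in \cite{DM}.
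\bibitem{Se} L. M. Sektnan, {\it An investigation of stability on certain toric surfaces}, New York J. Math. 24 (2018), 317--354.
\bibitem{Sz} G. Sz\'ekelyhidi, {\it Extremal metrics and K-stability}, PhD thesis, arXiv:math/0611002.
\bibitem{WZ1} X.-J. Wang and B. Zhou, {\it On the existence and nonexistence of extremal metrics on toric K\"ahler surfaces}, Adv. Math. 226 (2011).
\bibitem{WZ2} X.-J. Wang and B. Zhou, {\it K-stability and canonical metrics on toric manifolds}, Bull. Inst. Math. Acad. Sin. (N.S.) 9 (2014), 85--110.
\bibitem{ZZ} B. Zhou and X. Zhu, {\it A note on the K-stability on toric manifolds}, arXiv:0706.0505.
\end{thebibliography}
\end{document}
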